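\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\bp}{{\boldsymbol{\varphi}}}
\newcommand{\bx}{{\boldsymbol{\xi}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\overline{\p}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lc}{\Lambda_{\mathrm{cyc}}}
\newcommand{\ad}{\mathrm{ad}}
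\newcommand{\BK}{\mathrm{BK}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\tdr}{t_{\mathrm{dR}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{On the Artin formalism for triple product $p$-adic $L$-functions: CM periods in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the factorization theorem of B\"uy\"ukboduk and Casazza for triple product $p$-adic $L$-functions with two CM factors. A period computation in weight two replaces the study of the weight one Eisenstein point.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix two primitive cuspidal Hida families $\f$ and $\g$, and write $\g^c$ for the twist of $\g$ by the inverse of its tame character. B\"uy\"ukboduk and Sakamoto \cite{BS} conjectured a factorization of the $\g$-dominant $p$-adic $L$-function of $\f\otimes\g\otimes\g^c$ along a locus that misses its range of interpolation. B\"uy\"ukboduk and Casazza \cite{BC} proved it when $\g$ has complex multiplication. We give a simpler proof of their theorem.

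Both proofs lead to the point where a CM family $\bt$ degenerates to an Eisenstein series of weight one. The difficulty is to control the Galois lattice and the $p$-adic periods of $\bt$ at this point. We show that the ratio of these periods is a Katz $p$-adic $L$-function, up to an elementary factor, along the whole family (\S\ref{sec:periods}). This can be checked in weight two, where it is a statement about one CM elliptic curve. The lattice is not needed, because we only use a ratio of two reciprocity laws (\S\ref{sec:422}).

\subsection{The set-up}

\subsubsection{Conventions}
Let $p$ be an odd prime, and fix $\Qb\subset\C\simeq\C_p$. Let $c\in G_\Q$ be complex conjugation. The roots of unity $e^{2\pi i/p^r}$ determine the Gauss sums $G(\nu)$, a basis of $\Z_p(1)$, and the period $\tdr\in B_{\mathrm{dR}}$. Let $\cO$ be the ring of integers of a large finite extension of $\Q_p$, and let $W$ be the completion of its maximal unramified extension. A \emph{meromorphic function} is a quotient of Iwasawa functions with coefficients in $W$. We write $\doteq$ for equality up to a factor in $\Qb^\times$ that is \emph{independent of the point of evaluation}.

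Petersson norms are integrals over $X_1(M)$, where $M$ is the level, and are not divided by the volume. Let $h$ be an ordinary newform of weight $\ell\geq2$ and level prime to $p$, with unit root $\alpha_h$ and non-unit root $\beta_h$ at $p$. We put
\[
\Pi(h)=2^{\ell+1}\Bigl(1-\frac{\beta_h}{\alpha_h}\Bigr)\Bigl(1-\frac{\beta_h}{p\alpha_h}\Bigr)\langle h,h\rangle\neq0 .
\]
Completed $L$-functions are denoted by $\Lambda(\cdot,s)$, and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.

\subsubsection{The family $\f$}
As in \cite{BC}, the families $\f$ and $\g$ are residually absolutely irreducible and $p$-distinguished, and $\f$ has trivial tame character. We take its coefficient ring $\cR_\f$ to be normal. For a crystalline point $\kappa$ of $\cR_\f$, we write $k$ for its weight and $f=f_\kappa$ for the associated newform, whose level is prime to $p$.

Fix one crystalline point, of weight $k_0$, and use it to normalize the central line $s=k/2$. We call $\kappa$ \emph{admissible} if it is crystalline and $k\equiv k_0 \pmod{4(p-1)}$. Admissible points are Zariski dense. On them $i^{k/2}$ is constant and the central twist has no Teichm\"uller part. Their common root number is denoted by $\varepsilon(\f)$.

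\subsubsection{CM families}
Suppose that $\g$ has CM by a field $K$ of discriminant $-D$, with quadratic character $\epsilon$. Then $p=\p\pb$ splits in $K$, where $\p$ is induced by $K\subset\C_p$. Let $\Gamma_\p$ be the Galois group of the $\Z_p$-extension of $K$ unramified outside $\p$. Put $R=\cO[[\Gamma_\p]]=\cO[[T]]$, with $T=0$ at the trivial character, and let $\Psi:G_K\to R^\times$ be the tautological character. Let $\cX$ be the group of continuous characters of $\Gamma_\p$. We evaluate characters on ideals through arithmetic Frobenius elements.

A Hecke character has type $(a,b)$ if it sends $(x)$ to $x^a\bar x^b$ for $x\equiv1$ modulo its conductor. We call $\lambda\in\cX$ \emph{crystalline of type $a$} if it comes from an unramified Hecke character of type $(a,0)$. In this case $p-1$ divides $a$, and $\lambda\lambda^c=\N^a$.

A Hecke character $\psi$ of type $(\ell_0-1,0)$ and conductor prime to $p$ gives a Hida family
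\[
\Theta(\psi)=\sum_{(\mathfrak a,\p)=1}\psi(\mathfrak a)\Psi(\mathfrak a)q^{\N\mathfrak a}\in R[[q]] .
\]
Choose $\psi$ so that $\g=\Theta(\psi)$, and set
\[
\bp=\Theta\bigl((\psi/\psi^c)\N^{\ell_0-1}\bigr),\qquad \bt=\Theta(1).
\]
We write $g_\lambda$, $\varphi_\lambda$, $\theta_\lambda$ for the newforms attached to a classical point $\lambda\in\cX$. At the trivial character, $\bt$ specializes to the $p$-stabilization of the weight one Eisenstein series with $L$-function $\zeta(s)L(\epsilon,s)$.

\subsection{The Artin formalism}

\subsubsection{Main result}
The complex $L$-function of $f\otimes g\otimes g^c$ is, up to a shift, the product of those of $f\otimes\ad^0g$ and $f$. Its $p$-adic counterpart is the following statement, which is \cite[Theorems 1.1 and 3.10]{BC}. The objects in it are recalled in \S\ref{sec:L}.

\begin{theorem}\label{thm:main}
Let $\g$ have CM, and let $\varepsilon(\f)=-1$. Assume, as in \cite{BC}, the hypotheses under which Hsieh's function $\cL_p^\g(\f\otimes\g\otimes\g^c)$ is defined; they include that the root number in the balanced region is $-1$. Then $\cL_p^\ad(\f\otimes\ad^0\g)$ exists, and
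\[
\cL_p^\g(\f\otimes\g\otimes\g^c)^2(\kappa,\lambda,\lambda)=\mathscr C(\kappa)\cdot\cL_p^\ad(\f\otimes\ad^0\g)(\kappa,\lambda)\cdot\Log_{\omega_\f}(\BK_\f^\dagger)(\kappa)
\]
for a meromorphic function $\mathscr C$ of $\kappa$ alone. This function is regular at every crystalline $\kappa$, and
\begin{equation}\label{eq:alg}
\mathscr C(\kappa)\,C_\kappa^+C_\kappa^-\doteq\pm\frac{\Omega_f^+\Omega_f^-}{w_\f(\kappa)\,\Pi(f)}\in\Qb^\times .
\end{equation}
In particular, $\mathscr C(\kappa)\,\cL_p^{\mathrm{Kit}}(\f\otimes\epsilon)(\kappa,k/2)\Log_{\omega_\f}(\BK_\f^\dagger)(\kappa)$ is a non-zero algebraic multiple of $\cL_p^{\mathrm{MV}}(f\otimes\epsilon)(k/2)\log_{\omega_f}(\BK_f^\dagger)$.
\end{theorem}

The factorization is an identity of meromorphic functions on the whole weight space. It therefore holds on the small discs considered in \cite{BC}. We do not discuss the algebraic counterpart \cite[Theorem 1.2]{BC}.

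\subsubsection{}
The proof in \cite{BC} rests on four results about the Eisenstein point of $\bt$:
\begin{enumerate}
\item the geometry of the eigencurve there, due to Betina--Dimitrov--Pozzi \cite{BDP};
\item the description in \cite{BDV} of the Galois lattice and of the Eichler--Shimura maps there;
\item the $p$-adic Kronecker limit formula, which produces the logarithm of a $p$-unit;
\item \cite[Lemma 4.6]{BDV}, by which this logarithm cancels against a weight one period.
\end{enumerate}
The proof of (4) is indirect. It relies on a case of Perrin-Riou's conjecture that is first established separately for CM forms \cite[\S3]{BDV}.

We use none of (1)--(4), and no result proved in \cite{BC}. Our Iwasawa-theoretic inputs are also inputs of the earlier proof: the interpolation formulae of \S\ref{sec:L}, Kato's theorems, and the results of Ohta and Kings--Loeffler--Zerbes.\footnote{Parts of this literature are written for $p\geq5$. We use it for the same primes as \cite{BC}, where it already enters the definition of $\Log_{\omega_\f}$. No step below treats $p=3$ differently.} To these we add Shimura's theorem on the abelian variety of a CM form.

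\subsubsection{}
The splitting into two factors of degree four is the ``super-factorization'' of \cite{BC}; see also \cite[\S8]{Hsieh}. The comparison of Beilinson--Flach and Beilinson--Kato elements through Kato's rank one theorem is an idea of Bertolini--Darmon--Venerucci \cite{BDV}, and we prove the version that we need. Continuation from weight two points of $p$-power level appears in \cite{Ohta,BDR}. Lemma~\ref{lem:rigid} is in the spirit of the rigidity lemmas for power series in \cite{Hida11}.

The lattice of $\bt$ is studied in \cite{BSTW} (see also \cite{Xu}), which gives integral information that we do not recover. For an approach to the conjecture through Gross--Zagier formulae, see \cite{BCPV}.

\section{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:L}

For an integer $j$ and a Dirichlet character $\nu$ of conductor $p^r$, put
\[
e_{j,\nu}(x,y)=\begin{cases}(1-p^{j-1}/x)(1-y/p^j)&\text{if } r=0,\\ G(\nu)\,(p^{j-1}/x)^r&\text{if } r>0.\end{cases}
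\]
The Euler factors at central points will be expressed through
\[
\cE(x)=(1-\alpha_fxp^{-k/2})^2(1-\beta_fxp^{-k/2})^2 .
\]

\subsection{Mazur--Kitagawa \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions} and Beilinson--Kato elements}\label{sec:kit}

\subsubsection{}
Let $\Lc$ be the component of $\cO[[\Z_p^\times]]$ that contains the central line. For $\chi\in\{1,\epsilon\}$, let $L_\chi=\cL_p^{\mathrm{Kit}}(\f\otimes\chi)$ be the Mazur--Kitagawa function on this component \cite{Ochiai}. For $\kappa$ crystalline and $1\leq j<k$,
\begin{equation}\label{eq:kit}
L_\chi(\kappa,j+\nu)=e_{j,\nu}(\alpha_f,\beta_f)\,\frac{\Gamma(j)L(f\otimes\chi\nu^{-1},j)}{(-2\pi i)^j\,\Omega_f^\pm}\,C_\kappa^\pm,\qquad \pm1=(-1)^{j-1}\chi\nu(-1).
\end{equation}
Here $C^\pm_\kappa\in\C_p^\times$, and the quotient of $L_\chi(\kappa,\cdot)$ by $C_\kappa^\pm$ is the Manin--Vi\v{s}ik function $\cL_p^{\mathrm{MV}}(f\otimes\chi)$. We have $L_\chi(\kappa,\cdot)\neq0$ by \cite{Rohrlich}, and $\Omega_f^+\Omega_f^-/\langle f,f\rangle\in\Qb^\times$ by \cite{Sh77}. Since $\varepsilon(\f)=-1$, the function $L_1$ vanishes on the central line.

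\subsubsection{}
Let $V$ be the homological Galois representation of $\f$, or of one of its crystalline specializations. At $p$ it has a rank one subrepresentation $V^+$ with unramified quotient $V^-$. Iwasawa cohomology is taken over $\Lc$, and specializes at $s$ to the cohomology of $V(1-s)$.

The Perrin-Riou maps \cite[Theorem 8.2.3]{KLZ}, followed by the Eichler--Shimura maps $\eta_\f$ and $\omega_\f$ \cite[Proposition 10.1.1]{KLZ}, give linear forms $\Col$ on $H^1_\Iw(\Q_p,V^-)$ and $\Log$ on $H^1_\Iw(\Q_p,V^+)$. They commute with specialization. We also view $\Col$ as a form on $H^1_\Iw(\Q_p,V)$. Its kernel is then $H^1_\Iw(\Q_p,V^+)$, because $H^0(\Q_p,V^-)=0$. We omit localization at $p$ from the notation.

\begin{theorem}[{Kato \cite[Theorems 12.4 and 16.6]{Kato}, Ochiai \cite{Ochiai}}]\label{thm:kato}
There are classes $\BK_\chi\in H^1_\Iw(\Q,V_\f\otimes\chi)$ with $\Col(\BK_\chi)=L_\chi$. For crystalline $\kappa$, the $\Lc[1/p]$-module $H^1_\Iw(\Q,V_f\otimes\chi)$ is free of rank one.
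\end{theorem}

Let $\BK_\f^\dagger$ be the restriction of $\BK_1$ to the central line. As $L_1$ vanishes there, this class comes locally from $V^+$. Its image under the specialization of $\Log$ to the central line is $\Log_{\omega_\f}(\BK_\f^\dagger)$. We write $\BK_f^\dagger$ for the central twist of Kato's class for $f$, normalized by the periods $\Omega_f^\pm$.

\subsection{Hida--Rankin \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:hida}
Let $\bx$ be a CM family, and let $(\mathbf a,\mathbf b)$ be $(\f,\bx)$ or $(\bx,\f)$. Hida \cite{Hida88} constructed a meromorphic function $\cL_p^{\mathbf a}(\f\otimes\bx)(\kappa,\lambda,s)$, which we normalize as in \cite[\S2.7 and \S7.7]{KLZ}. Let $a$ and $b$ be crystalline specializations of $\mathbf a$ and $\mathbf b$, of weights $k_a$ and $k_b$, and let $1\leq k_b\leq j<k_a$. The value at $s=j+\nu$ is
\begin{equation}\label{eq:hida}
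\pm\, i^{k_a-k_b}\,e_{j,\nu}(\alpha_a\alpha_b,\beta_a\alpha_b)\,e_{j,\nu}(\alpha_a\beta_b,\beta_a\beta_b)\,\frac{\Lambda(a\otimes b\otimes\nu^{-1},j)}{\Pi(a)},
\end{equation}
where the sign depends only on $\nu(-1)$ and $(-1)^j$. The form $b$ enters the construction only through its $q$-expansion, and may be an Eisenstein series; cf.\ \cite[\S3]{BD}.

The cited functions interpolate a series with modified Euler factors at the primes dividing the tame levels. We have restored the true factors, which vary analytically because local types are constant in families. Thus a denominator of $\cL_p^{\mathbf a}(\f\otimes\bx)$ is given by a product $d\cdot Q$ of the following shape. The factor $d$ depends only on the variable of $\mathbf a$, and may be chosen non-zero at any given classical point of weight at least $2$. The factor $Q$ is the product of the Euler polynomials at the bad primes $q$, evaluated at $q^{-s}$. By temperedness, $Q$ is non-zero at the central point above any pair of crystalline specializations.

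\subsection{Triple product and adjoint \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}
Let $\mathfrak c_\g$ generate the congruence ideal of $\g$. For crystalline $g=g_\lambda$ of weight $l$, the Hida period is $\Omega_g\doteq(-i)^{l+1}\Pi(g)/\mathfrak c_\g(\lambda)$. Let $\kappa$ be admissible, and let $h$ be the specialization of $\g^c$ at a crystalline point $\mu$ of weight $m\geq2$. Put $n=(l+m)/2$. If $l\geq k+m$, Hsieh's function \cite[Theorem A]{Hsieh} satisfies
\begin{equation}\label{eq:hsieh}
\cL_p^\g(\f\otimes\g\otimes\g^c)^2(\kappa,\lambda,\mu)\doteq\cE(\beta_g\alpha_hp^{1-n})\,\cE(\beta_g\beta_hp^{1-n})\,\frac{\Lambda(f\otimes g\otimes h,\frac k2+n-1)}{\Omega_g^2}.
\end{equation}
The adjoint $p$-adic $L$-function is characterized by its values for $\kappa$ admissible and $2l>k$:
\begin{equation}\label{eq:ad}
\cL_p^\ad(\f\otimes\ad^0\g)(\kappa,\lambda)=\cE(\beta_g/\alpha_g)\,(1-\beta_fp^{-k/2})^2\,\frac{\Lambda(f\otimes\ad^0g,\frac k2)}{\Omega_f^\pm\,\Omega_g^2}\,C_\kappa^\pm,
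\end{equation}
where $\pm1=(-1)^{k/2}$.\footnote{This sign is written $-$ in \cite[Conjecture 2.4]{BC}. In \eqref{eq:hsieh} and \eqref{eq:ad}, each linear Euler factor has exponent two. Some displays in \cite{BC} show other exponents, but two is the one required by the proof of \cite[Proposition 3.9]{BC}.} We construct it in Proposition~\ref{prop:844}.

\subsection{Katz \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:katz}
Let $E/\Qb$ be an elliptic curve with CM by $\cO_K$, with a non-zero invariant differential $\omega_E$. Choose $\gamma\in H_1(E(\C),\Z)$ whose image generates $T_\p E$. Write $\langle\,,\rangle_p$ for the $B_{\mathrm{dR}}$-valued period pairing, and put
\[
\Omega=\int_\gamma\omega_E,\qquad \Omega_p=\tdr^{-1}\langle\omega_E,\gamma\rangle_p,\qquad \varrho=\Omega_p/\Omega .
\]
These are the usual CM periods. Indeed, $\gamma$ and our basis of $\Z_p(1)$ define an isomorphism $\widehat{\mathbb G}_m\to\widehat E$, and by functoriality of the period pairing it pulls $\omega_E$ back to $\Omega_p\,dx/x$.

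\begin{theorem}[{Katz; \cite[Theorem II.4.14]{dS}, \cite[Theorem II]{HT}}]\label{thm:katz}
Let $M>1$ be prime to $p$. There is a $W$-valued measure $\cK$ on the ray class group of $K$ modulo $Mp^\infty$ such that, for its characters $\chi$ of type $(\ell,2-\ell)$ with $\ell\geq2$,
\[
\cK(\chi)\doteq(b_K\varrho)^{2\ell-2}\pi^{\ell-2}\,\Gamma(\ell)\,G_\p(\chi)\,\bigl(1-\chi(\p)/p\bigr)\bigl(1-\chi^{-1}(\pb)\bigr)\,L^{(M)}(\chi^{-1},0).
\]
Here $b_K\in\Qb^\times$ depends only on $K$, and Euler factors at primes where $\chi$ ramifies are read as $1$.
\end{theorem}

The local Gauss sum $G_\p(\chi)$ is $1$ if $\chi$ is unramified at $\p$. Suppose instead that $\chi_\p$ restricts on $\Z_p^\times$ to a character $\nu$ of conductor $p^r>1$. Then $G_\p(\chi)$ is a product of fixed integer powers of $p^r$, $\chi_\p(p)^r$, $G(\nu)$ and $\nu(\delta)$, for a fixed $\delta\in K^\times$ prime to $\p$. We will not need the exponents.

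For a family $\bx=\Theta(\psi')$ of tame level $M$, define $\cK_\bx\in W[[T]]$ by $\cK_\bx(\lambda)=\cK(\N\phi/\phi^c)$, where $\phi=\psi'\lambda$. Put $\varpi=2(\pi b_K\varrho)^2$. The next lemma is classical; cf.\ \cite[\S7]{HT}.

\begin{lemma}\label{lem:pet}
If $\xi_\lambda$ is crystalline of weight $\ell\geq2$, then $\cK_\bx(\lambda)\doteq\varpi^{\ell-1}\Pi(\xi_\lambda)$. If $\tau\in\cX$ has type $(1,0)$ and conductor $\p^r$, then
\[
\cK_\bt(\tau)\doteq p^{-2r}\,G_\p(\N\tau/\tau^c)\,\varpi\,\langle\theta_\tau,\theta_\tau\rangle .
\]
\end{lemma}

\begin{proof}
Let $\xi=\sum a_nq^n$ be the theta series of $\phi$, of weight $\ell$ and level $M'$. Comparing Euler factors gives
\[
\sum_n|a_n|^2n^{1-\ell-s}=\frac{\zeta_K^{(M')}(s)\,L^{(M')}(\phi^c/\phi,s)}{\zeta^{(M')}(2s)}\prod_{q\mid M',\ a_q\neq0}(1-q^{-s})^{-1}.
\]
By Rankin's formula, the residue at $s=1$ is $(4\pi)^\ell\Gamma(\ell)^{-1}\langle\xi,\xi\rangle/\mathrm{vol}(X_1(M'))$. In each of our two cases, the sets of primes in the display do not vary. The class number formula therefore gives
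\[
\langle\xi,\xi\rangle\doteq M'^2\,\Gamma(\ell)\,(4\pi)^{-\ell}L^{(M')}(\phi^c/\phi,1).
\]
Now apply Theorem~\ref{thm:katz}. In the first case $M'=M$ and $\beta_\xi/\alpha_\xi=\phi(\p)/\phi(\pb)$, so the two Euler factors are those of $\Pi(\xi)$. In the second case $M'=Dp^r$, and both factors are $1$.
\end{proof}

\subsection{\texorpdfstring{$\mathrm{BDP}^2$ $p$-adic $L$-functions}{BDP-squared p-adic L-functions}}
For $\bx\in\{\bp,\bt\}$, let $\ell$ denote the weight of $\bx$ at $\lambda^2$, and define
\[
\cB_\bx(\kappa,\lambda)=\cK_\bx(\lambda^2)\cdot\cL_p^\bx(\f\otimes\bx)\bigl(\kappa,\lambda^2,\tfrac{k+\ell-1}2\bigr).
\]
Let $\kappa$ be admissible and $\lambda$ crystalline, and put $\xi=\xi_{\lambda^2}$. Then $\ell$ is odd and constant modulo $4$. The character of $\xi$ is $\epsilon$, so $\alpha_\xi\beta_\xi=p^{\ell-1}$. For $\ell>k$, formula \eqref{eq:hida} and Lemma~\ref{lem:pet} give
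\begin{equation}\label{eq:bdp}
\cB_\bx(\kappa,\lambda)\doteq\varpi^{\ell-1}\,\cE\bigl(\beta_\xi p^{(1-\ell)/2}\bigr)\,\Lambda\bigl(f\otimes\xi,\tfrac{k+\ell-1}2\bigr).
\end{equation}

\section{Factorization of \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}

\subsection{Factorization: \texorpdfstring{$8=4+4$ and $6=4+2$}{8=4+4 and 6=4+2}}
Put $\mathcal A=(\mathfrak c_\g/\cK_\g)^2$. This factor occurs in both identities below, so we never have to evaluate it.

\begin{proposition}\label{prop:844}
The function $\cL_p^\ad(\f\otimes\ad^0\g)$ exists, and
\begin{equation}\label{eq:642}
\cL_p^\ad(\f\otimes\ad^0\g)(\kappa,\lambda)\doteq\mathcal A(\lambda)\,\cB_\bp(\kappa,\lambda)\,L_\epsilon(\kappa,k/2).
\end{equation}
For each admissible $\kappa$ we have, as meromorphic functions of $(\lambda,\tau)\in\cX^2$,
\begin{equation}\label{eq:844}
\cL_p^\g(\f\otimes\g\otimes\g^c)^2(\kappa,\lambda\tau,\lambda\tau^{-1})\doteq\mathcal A(\lambda\tau)\,\cB_\bp(\kappa,\lambda)\,\cB_\bt(\kappa,\tau).
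\end{equation}
\end{proposition}

\begin{proof}
Take $\lambda$ and $\tau$ crystalline. Let $n$ be the weight of $g_\lambda$, let $t$ be the type of $\tau$, and put $\phi=\psi\lambda$. The forms $\varphi_{\lambda^2}$ and $\theta_{\tau^2}$ are the theta series of $(\phi/\phi^c)\N^{n-1}$ and $(\tau/\tau^c)\N^t$. Their weights are $2n-1$ and $2t+1$.

The pairs with $2t\geq k$ and $n-t\geq2$ are Zariski dense, so it suffices to check \eqref{eq:844} on them. Let $g$ and $h$ be the specializations of $\g$ at $\lambda\tau$ and of $\g^c$ at $\lambda\tau^{-1}$, of weights $n+t$ and $n-t$. Then
\[
(V_g\otimes V_h)(1-n)=\Ind(\phi\tau)\otimes\Ind(\phi^{-1}\tau\N^{-t})=\Ind(\phi/\phi^c)\oplus\Ind(\tau/\tau^c).
\]
Hence the completed $L$-value in \eqref{eq:hsieh} is the product of the two in \eqref{eq:bdp}. On both sides the archimedean factor is
\[
\Gamma_\C(n+\tfrac k2-1)\,\Gamma_\C(n-\tfrac k2)\,\Gamma_\C(t+\tfrac k2)\,\Gamma_\C(t+1-\tfrac k2),
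\]
and the factor at $p$ is $\cE(\phi(\p)/\phi(\pb))\,\cE(\tau(\p)/\tau(\pb))$. By Lemma~\ref{lem:pet}, $\mathcal A(\lambda\tau)\doteq\varpi^{-2(n+t-1)}\Omega_g^{-2}$. This power of $\varpi$ cancels the factor $\varpi^{2n-2}\varpi^{2t}$ coming from \eqref{eq:bdp}, which proves \eqref{eq:844}.

Next, $\ad^0V_{g_\lambda}=\Ind(\phi/\phi^c)\oplus\epsilon$ and $\mathcal A(\lambda)\doteq\varpi^{2-2n}\Omega_{g_\lambda}^{-2}$. For admissible $\kappa$, formula \eqref{eq:kit} reads
\[
L_\epsilon(\kappa,k/2)\doteq(1-\beta_fp^{-k/2})^2\,\Lambda(f\otimes\epsilon,k/2)\,C_\kappa^\pm/\Omega_f^\pm,\qquad\pm1=(-1)^{k/2}.
\]
Together with \eqref{eq:bdp}, this shows that a constant multiple of the right side of \eqref{eq:642} satisfies \eqref{eq:ad}. By \S\ref{sec:hida} and Lemma~\ref{lem:pet}, it is regular at all crystalline points of weights at least $2$.
\end{proof}

\subsection{The periods of the CM family}\label{sec:periods}

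\subsubsection{}
Let $\mathbb V$ be the Galois representation of $\bt$ over $\Frac R$ obtained from the tower of modular curves. It is isomorphic to $\Ind\Psi$, and its ordinary line $\mathbb V^+$ is the line on which $G_K$ acts by $\Psi$. Choose a basis $v$ of $\mathbb V^+$. Then $cv$ projects to a basis of $\mathbb V^-$.

After extension of scalars to $W$, the Eichler--Shimura maps $\omega_\bt$ and $\eta_\bt$ of \cite[Proposition 10.1.1]{KLZ} are non-zero linear forms on $\mathbb V^+$ and $\mathbb V^-$. The ratio
\[
P=\omega_\bt(v)/\eta_\bt(cv)\in\Frac W[[T]]
\]
does not depend on $v$.

\begin{proposition}\label{prop:period}
The function $u=P/\cK_\bt$ is regular at $T=0$, and its value there lies in $\Qb^\times$.
\end{proposition}

\subsubsection{}
We begin with a lemma that spares us the bookkeeping of Gauss sums. Let $\cX_2$ be the set of $\tau\in\cX$ of type $(1,0)$ and conductor $\p^r$, with $r=r(\tau)\geq2$. Up to a finite set, it is a coset of the torsion subgroup of $\cX$. For $\tau\in\cX_2$ we have $\tau((x))=x\,\nu_\tau(x)$, where $\nu_\tau$ is a primitive character of $(\cO_K/\p^r)^\times=(\Z/p^r)^\times$. The newform $\theta_\tau$ has weight two, level $Dp^r$ and character $\epsilon\nu_\tau$.

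Call a function on $\cX_2$ \emph{elementary} if some positive power of it agrees, outside a finite set, with
\[
\tau\longmapsto a\cdot\tau(\mathfrak a)\cdot G(\nu_\tau)^{m_1}\,p^{m_2r}\,\tau(\pb)^{m_3r}.
\]
Here $a\in\Qb^\times$, the fractional ideal $\mathfrak a$ prime to $\p$, and the integers $m_i$ are fixed. Elementary functions form a group, and we write $\sim$ for equality modulo this group.

\begin{lemma}\label{lem:rigid}
If $F\in\Frac W[[T]]$ is elementary on $\cX_2$, then a positive power of $F$ equals $a\Psi(\mathfrak a)$, with $a$ and $\mathfrak a$ as above. In particular, $F$ is regular at $T=0$, with value in $\Qb^\times$.
\end{lemma}

\begin{proof}
Enlarge $\cO$, raise $F$ to a power and divide by $a\Psi(\mathfrak a)$. We may then assume that $F(\tau)=G(\nu_\tau)^{m_1}p^{m_2r}\tau(\pb)^{m_3r}$ for almost all $\tau$. It suffices to show that each $m_i$ is zero, since a non-zero meromorphic function has finitely many zeros.

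Choose a continuous automorphism $\sigma$ of $\C_p$ over $W$ whose cyclotomic character $y\in\Z_p^\times$ has infinite order. We have $\sigma F(\tau)=F(\sigma\tau)$ and $\sigma G(\nu_\tau)=\nu_{\sigma\tau}(y)^{-1}G(\nu_{\sigma\tau})$. Thus $\nu_\tau(y)^{m_1}=1$ for almost all $\tau$. The order of $\nu_\tau(y)$ is unbounded, so $m_1=0$.

As $r\to\infty$ we have $|T(\tau)|_p\to1$. By Weierstrass preparation, $|F(\tau)|_p$ tends to a positive real number. Since $\tau(\pb)$ is a unit, $m_2=0$.

Finally, let $\mu\in\cX$ have finite order. For large $r$, the characters $\tau\mu$ and $\tau$ have the same conductor, so $F(\tau\mu)/F(\tau)=\mu(\pb)^{m_3r}$. The left side is meromorphic in $\tau$. It equals $1$ whenever $r$ is a large multiple of the order of $\mu$, so it is identically $1$. Two consecutive values of $r$ now give $\mu(\pb)^{m_3}=1$. This holds for all $\mu$, and $\pb$ has infinite order in $\Gamma_\p$ because $\tau(\pb)$ has complex absolute value $\sqrt p$. Hence $m_3=0$.
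\end{proof}

\subsubsection{}
We recall the specializations of $\omega_\bt$ and $\eta_\bt$ at $\tau\in\cX_2$. Let $\theta_\tau^*$ be the form with complex conjugate coefficients. On $X_1(Dp^r)$, put $\omega_\tau=2\pi i\,\theta_\tau(z)dz$ and $\omega_\tau^*=2\pi i\,\theta_\tau^*(z)dz$. Let $\eta_\tau$ be a class in the $\theta_\tau$-eigenspace of $H^1_{\mathrm{dR}}(X_1(Dp^r)/\Qb)$ that pairs to $1$ with $\omega_\tau^*$. It is unique modulo $\omega_\tau$.

By \cite[Proposition 10.1.1]{KLZ}, which rests on Ohta's work, $\omega_\bt$ specializes to pairing with $\omega_\tau$, and $\eta_\bt$ to pairing with $\tau(\pb)^rw_\tau^{-1}\eta_\tau$. Here $w_\tau$ is the Atkin--Lehner pseudo-eigenvalue of $\theta_\tau$, and we suppress normalizing Gauss sums. The character of $\theta_\tau$ is primitive. So, up to sign and a fixed power of the level, $w_\tau$ is $G(\epsilon\nu_\tau)/a_{Dp^r}(\theta_\tau)$ \cite[Theorem 2.1]{AL}, which is elementary. Hence
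\begin{equation}\label{eq:spec}
P(\tau)\sim\frac{\tdr^{-1}\langle\omega_\tau,v_\tau\rangle_p}{\langle\eta_\tau,cv_\tau\rangle_p}.
\end{equation}
In this formula $V_\tau$ is the $\theta_\tau$-component of $H_1(X_1(Dp^r),\Qb_p)$, the vector $v_\tau$ is any basis of $V_\tau^+$, and $\eta_\tau$ is the representative that annihilates $V_\tau^+$.

\begin{proof}[Proof of Proposition~\ref{prop:period}]
The action of $K$ splits $H^1_{\mathrm{dR}}(E/\Qb)$ and $H_1(E(\C),\Qb)$ into two lines each. In bases of eigenvectors, the complex and $p$-adic period matrices are diagonal. Their determinants are the same algebraic multiple of $2\pi i$ and of $\tdr$, by compatibility with cup products. Let $\omega$ lie in the line of $\omega_E$, and let $\eta$ lie in the other line. By the definition of $\varrho$,
\begin{equation}\label{eq:cm}
\tdr^{-1}\langle\omega,x\rangle_p=\varrho\int_x\omega,\qquad\langle\eta,x\rangle_p=\frac1{2\pi i\varrho}\int_x\eta
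\end{equation}
for every $x\in H_1(E(\C),\Qb)$.

By Shimura \cite[Theorem 1]{Sh71}, the abelian variety attached to $\theta_\tau$ is isogenous over $\Qb$ to a power of $E$. It inherits the splitting and the formulae \eqref{eq:cm}, with the same $\varrho$. The splitting is the Hodge decomposition, so it is Hecke stable and cuts $V_\tau$ into two lines. These lines are stable under an open subgroup of $G_K$. As $\tau/\tau^c$ has infinite order, they are $V_\tau^+$ and $cV_\tau^+$. The line $V_\tau^+$ is the one on which $\omega_\tau$ does not vanish.

We may therefore take $v_\tau$ in Betti homology with coefficients in $\Qb$, and \eqref{eq:cm} applies to $\omega_\tau$ and $\eta_\tau$. Then \eqref{eq:spec} becomes
\[
P(\tau)\sim2\pi i\varrho^2\,\int_{v_\tau}\omega_\tau\Big/\int_{cv_\tau}\eta_\tau .
\]
On Betti homology, $c$ acts through $z\mapsto-\bar z$. This map pulls $\omega_\tau$ back to the antiholomorphic form $\overline{\omega_\tau^*}$, and
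\[
\frac1{2\pi i}\int_{X_1(Dp^r)}\omega_\tau^*\wedge\overline{\omega_\tau^*}=-4\pi\langle\theta_\tau,\theta_\tau\rangle .
\]
Thus $\eta_\tau=\pm c^*\omega_\tau/(4\pi\langle\theta_\tau,\theta_\tau\rangle)$, and the ratio of the two integrals is $\pm4\pi\langle\theta_\tau,\theta_\tau\rangle$. We obtain
\[
P(\tau)\sim\varpi\,\langle\theta_\tau,\theta_\tau\rangle .
\]

The component at $\p$ of $\N\tau/\tau^c$ restricts to $\nu_\tau^{-1}$ on $\Z_p^\times$. By the product formula, it sends $p$ to $p^2\tau(\pb)^{-2}$. So $G_\p(\N\tau/\tau^c)$ is elementary, and Lemma~\ref{lem:pet} gives $\cK_\bt(\tau)\sim\varpi\langle\theta_\tau,\theta_\tau\rangle$ as well. Hence $u$ is elementary, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{Factorization: \texorpdfstring{$4=2+2$}{4=2+2}}\label{sec:422}
In this subsection, $\cL^\f$ and $\cL^\bt$ denote the two Hida--Rankin functions of $\f\otimes\bt$ on the component $\Lc$.

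\subsubsection{}
The $\f$-dominant function factors by interpolation, as in \cite[Theorem 3.4]{BD}.

\begin{lemma}\label{lem:reg}
We have $\cL^\f|_{T=0}=\mathcal C\,L_1L_\epsilon$ with $\mathcal C\in\Frac\cR_\f$. At each crystalline $\kappa$, the function $\mathcal C$ is regular and
\[
\mathcal C(\kappa)=\pm\frac{4i\,\Omega_f^+\Omega_f^-}{\Pi(f)\,C_\kappa^+C_\kappa^-}.
\]
\end{lemma}

\begin{proof}
Fix $\kappa$. Compare \eqref{eq:kit} with \eqref{eq:hida} at the infinitely many points $1+\nu$ of $\Lc$, taking $k_b=\alpha_b=\beta_b=1$. This gives the identity at $\kappa$, with the stated value of $\mathcal C(\kappa)$. Now expand $Q\cL^\f$ and $QL_1L_\epsilon$, at $T=0$, as power series in the cyclotomic variable. Their coefficients are proportional at every crystalline point, hence proportional over $\Frac\cR_\f$. The ratio is regular at $\kappa$, because some coefficient of the second series is non-zero there.
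\end{proof}

\subsubsection{Beilinson--Flach elements}
Fix an admissible $\kappa$ and put $V=V_f$. Rescale $v$ so that
\[
\mathbb M=Rv\oplus R\,cv\simeq\Ind\Psi
\]
contains the image in $\mathbb V$ of the integral \'etale cohomology of the tower. This is possible because that image is finitely generated. Put $H=H^1_\Iw(\Q,V\otimes\mathbb M)$. As $G_{\Q_p}\subset G_K$, the localization of a class $z\in H$ has the form $z_1\otimes v+z_2\otimes cv$, with
\[
z_1\in H^1_\Iw(\Q_p,V\otimes\Psi),\qquad z_2\in H^1_\Iw(\Q_p,V\otimes\Psi^c).
\]

On $G_{\Q_p}$, each of $\Psi$ and $\Psi^c$ is the product of an unramified character and a character of the cyclotomic tower. So $\Col$ and $\Log$ are also defined for these two twists of $V$ \cite[\S8.2]{KLZ}, with values in $(W[[T]]\widehat\otimes\Lc)[1/p]$. The kernel of $\Col$ is again the domain of $\Log$. Modulo $T$ we recover the maps of \S\ref{sec:kit}.

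Let $w_\f$ and $w_\bt$ be the Atkin--Lehner pseudo-eigenvalues of the two families \cite[\S10.1]{KLZ}. They are units, and their values at points of integer weight are algebraic.

\begin{theorem}[{Kings--Loeffler--Zerbes \cite[Proposition 8.1.7 and Theorem 10.2.2]{KLZ}}]\label{thm:klz}
There is a class $z\in H$ with $\Col(z_2)=0$ and
\[
w_\f(\kappa)\,\omega_\bt(v)\Col(z_1)=\pm\mathscr N\cL^\f(\kappa,\cdot,\cdot),\qquad w_\bt\,\eta_\bt(cv)\Log(z_2)=\pm\mathscr N\cL^\bt(\kappa,\cdot,\cdot).
\]
Here $\mathscr N$ is a non-zero meromorphic function, and the signs do not depend on $\kappa$.
\end{theorem}

The class $z$ is the image of the Beilinson--Flach element, and the two formulae are the reciprocity law for the two orderings of $\f$ and $\bt$. The function $\mathscr N$ consists of the smoothing factor and the correction of the bad Euler factors made in \S\ref{sec:hida}. Both are symmetric in the two families.

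\subsubsection{}
We can now factor the $\bt$-dominant function.

\begin{proposition}\label{prop:422}
For admissible $\kappa$, the function $\cB_\bt(\kappa,\tau)$ is regular at $\tau=1$, and
\[
\cB_\bt(\kappa,1)\doteq\frac{\mathcal C(\kappa)}{w_\f(\kappa)}\,L_\epsilon(\kappa,k/2)\,\Log_{\omega_\f}(\BK_\f^\dagger)(\kappa).
\]
\end{proposition}

\begin{proof}
All objects are specialized at $\kappa$. By Lemma~\ref{lem:reg} we have $\cL^\f\neq0$, so $\Col(z_1)\neq0$. Dividing the two formulae of Theorem~\ref{thm:klz} gives
\begin{equation}\label{eq:ratio}
\cK_\bt\,\cL^\bt=\pm\frac{w_\bt}{u\,w_\f(\kappa)}\cdot\cL^\f\cdot\frac{\Log(z_2)}{\Col(z_1)}.
\end{equation}
If $z=Tz'$ with $z'\in H$, then $z'$ also satisfies \eqref{eq:ratio} and $\Col(z_2')=0$. Since $\Col(z_1)\neq0$, we can divide by $T$ only finitely often. We may therefore assume that $z\notin TH$.

The module $\mathbb M/T\mathbb M$ is $1\oplus\epsilon$, with basis $v+cv$, $v-cv$. As $H/TH$ injects into $H^1_\Iw(\Q,V\otimes\mathbb M/T\mathbb M)$, the reduction of $z$ is a non-zero class
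\[
x\otimes(v+cv)+y\otimes(v-cv),\qquad x\in H^1_\Iw(\Q,V),\quad y\in H^1_\Iw(\Q,V\otimes\epsilon).
\]
Identify $V\otimes\epsilon$ with $V$ on $G_{\Q_p}$. Then $z_1$ reduces to $x+y$, and $z_2$ reduces to $x-y$. Hence $\Col(x)=\Col(y)$; call this element $F$. By Theorem~\ref{thm:kato}, $\Col$ is injective on each of the two global modules. It follows that
\[
F\neq0,\qquad L_1x=F\cdot\BK_1,\qquad L_\epsilon y=F\cdot\BK_\epsilon .
\]
The local class $\mathfrak z=L_\epsilon\BK_1-L_1\BK_\epsilon$ is killed by $\Col$, and $L_1L_\epsilon(x-y)=F\mathfrak z$. Since $\Col(z_1)$ reduces to $2F\neq0$, the last factor in \eqref{eq:ratio} has no pole along $T=0$. Its restriction there is $\Log(\mathfrak z)/(2L_1L_\epsilon)$.

By Proposition~\ref{prop:period}, the value of $w_\bt/u$ at $T=0$ is a non-zero algebraic number, and it does not depend on $\kappa$. With Lemma~\ref{lem:reg}, we find that $\cK_\bt\cL^\bt$ has no pole along $T=0$, and that
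\[
(\cK_\bt\,\cL^\bt)|_{T=0}\doteq\frac{\mathcal C(\kappa)}{w_\f(\kappa)}\Log(\mathfrak z).
\]
In its denominator $d(T)Q$ from \S\ref{sec:hida}, we may therefore take $d(0)\neq0$. So $\cK_\bt\cL^\bt$ is regular at the point $T=0$, $s=k/2$, and its value there is $\cB_\bt(\kappa,1)$. Finally $L_1(\kappa,k/2)=0$, so $\mathfrak z$ specializes at $s=k/2$ to $L_\epsilon(\kappa,k/2)\,\BK_\f^\dagger(\kappa)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\kappa$ be admissible. By Proposition~\ref{prop:422} we may put $\tau=1$ in \eqref{eq:844}, and we get
\[
\cL_p^\g(\f\otimes\g\otimes\g^c)^2(\kappa,\lambda,\lambda)\doteq\frac{\mathcal C(\kappa)}{w_\f(\kappa)}\cdot\mathcal A(\lambda)\,\cB_\bp(\kappa,\lambda)\,L_\epsilon(\kappa,k/2)\cdot\Log_{\omega_\f}(\BK_\f^\dagger)(\kappa).
\]
By \eqref{eq:642}, this is the asserted identity with $\mathscr C=a\,\mathcal C/w_\f$, for a constant $a\in\Qb^\times$. It extends to the whole weight space because admissible points are Zariski dense. Lemma~\ref{lem:reg} gives \eqref{eq:alg} at every crystalline $\kappa$.

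At such a point, $L_\epsilon$ and $\BK_1$ specialize, up to non-zero algebraic factors, to $C_\kappa^\mp\cL_p^{\mathrm{MV}}(f\otimes\epsilon)$ and to $C_\kappa^\pm$ times Kato's class. At $s=k/2$, the map $\Log$ is an algebraic multiple of $\log_{\omega_f}$. The multiple is non-zero, because $\beta_f$ has complex absolute value $p^{(k-1)/2}$. The last assertion of the theorem now follows from \eqref{eq:alg}. \qed

\end{document}
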